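\documentclass[a4paper,fleqn,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\diverg}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\newcommand{\trho}{\tilde\rho}
\newcommand{\Step}[1]{\par\emph{Step #1:}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}
\begin{document}

\begin{center}
{\LARGE\bf The mean-field limit for quantum diffusion models with Coulomb interaction, uniformly in the Planck constant}
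\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 0.8cm
\begin{center}\textbf{Abstract}\end{center}
\emph{We derive the three-dimensional Quantum Fokker-Planck-Poisson equation from the Lindblad dynamics of $N$ particles with repulsive Coulomb interaction, without cut-off, and prove that the limit is uniform in $\hbar\in(0,1]$. The marginals converge in trace norm on every finite time interval, for large initial data which have a classical limit. The central estimate compares the $N$-particle system with the Vlasov-Poisson-Fokker-Planck equation. Its error is $O(N^{-1/14}+\hbar^{1/14})$, with no relation imposed between $N$ and $\hbar$. If the decoherence is switched off slowly, the same estimate gives the Vlasov-Poisson system along every joint limit $N\to\infty$, $\hbar\to0$.}

\vskip 0.5cm
\textbf{Key words:} open quantum system, Lindblad equation, mean-field limit, classical limit, Hartree equation, Coulomb potential, decoherence

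\section{Introduction}

A gas of charged quantum particles in contact with a heat bath is commonly modeled by the \emph{Wigner-Poisson-Fokker-Planck equation}
\begin{equation}\label{wpfp}
\partial_t w+\xi\cdot\nabla_x w+\Theta_\hbar[\phi]w=\cQ w,\qquad -\Delta\phi=\int w\,d\xi,\qquad x,\xi\in\R^3 .
\end{equation}
Here $\Theta_\hbar[\phi]$ is the Wigner transform of the commutator with the self-consistent potential, and
\begin{equation}\label{Qw}
\cQ w=D_{pp}\Delta_\xi w+2\eta\diverg_\xi(\xi w)+D_{qq}\Delta_xw+2D_{pq}\nabla_x\cdot\nabla_\xi w
\end{equation}
describes diffusion and friction. Arnold and Sparber \cite{AS} proved that the density matrix version of \eqref{wpfp} generates a global, conservative, nonlinear quantum dynamical semigroup. They take the equation as given, as an effective one-particle description of a many-body system. Our subject is the passage from $N$ particles, each coupled to a Markovian reservoir through \eqref{Qw}, to this one-particle equation.

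For \emph{fixed} $\hbar$ such \emph{mean-field limits} are well understood. We refer to \cite{EY,Pi,LW} for closed systems with singular interaction and to \cite{AM,AC,Ko} for open systems. The error bounds of this theory grow exponentially in an inverse power of $\hbar$. They therefore give no information in the semiclassical regime, where kinetic models like \eqref{wpfp} are mostly used. The natural question is whether the limit $N\to\infty$ is \emph{uniform in $\hbar$}.

For closed systems with Lipschitz or smoother forces, this question was answered in \cite{GMP,GPP,GP1,GLW}, where the uniform estimates are stated in weak topologies. For the Coulomb force, Golse and Paul \cite{GP2} obtained the joint mean-field and classical limit for \emph{monokinetic} data. Chong, Lafleche and Saffirio \cite{CLS} treat fermionic mixed states with singular potentials, but in the Coulomb case they need a cut-off or times that vanish with $\hbar$. To our knowledge, uniformity in $\hbar$ has not been proved for the three-dimensional Coulomb force and data with a spread of velocities, either for closed or for open systems.

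Part of the difficulty is already classical, since the formal limit $\hbar\to0$ of the problem is the derivation of the Vlasov-Poisson-Fokker-Planck equation from point charges. There has been rapid progress on this. Building on \cite{BJS}, Feng and Wang \cite{FW} obtained the limit for short times. Total variation estimates for Riesz forces are given in \cite{JW}, and recent preprints treat long times \cite{C1} and the case without noise \cite{C2}. The tools of the classical theory, such as pointwise weights, particle trajectories and changes of measure, do not carry over directly to density matrices.

We prove that the $k$-particle marginals $F_{N:k}$ of the open Coulomb system satisfy, for every $T>0$,
\[
\lim_{N\to\infty}\ \sup_{0<\hbar\le1}\ \sup_{0\le t\le T}\ \tr\big|F_{N:k}(t)-\rho(t)^{\otimes k}\big|=0,
\]
where $\rho$ is the solution of \cite{AS} (theorem \ref{main}). We work in the physical scaling $D_{qq}=O(\hbar^2)$, so that the diffusion degenerates in the classical limit. Pure position decoherence, $\eta=D_{qq}=D_{pq}=0$, is included. The main step is theorem \ref{joint}, an algebraic estimate for the joint limit $N\to\infty$, $\hbar\to0$ in which the two parameters are independent. The strength of the decoherence enters it only polynomially. As a consequence we also obtain the \emph{Vlasov-Poisson} system from quantum Coulomb dynamics with vanishing decoherence (corollary \ref{vp}).

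The proof adds one particle at a time, in the spirit of the \emph{cavity method} for spin glasses \cite{Ta}. We compare the state of $n+1$ particles with the product of the exact state of $n$ particles and a one-particle reference state. The Coulomb singularity is then always averaged against the regular reference state. The force \emph{on} the added particle is controlled by the same comparison at level $n-1$. The force exerted \emph{by} it is a sum of $n$ terms of size $1/N$, and here decoherence is decisive. It makes a bounded observable almost insensitive to the momentum of a typical particle. Lemma \ref{order} converts this into an estimate for commutators, with an error that is controlled by the entropy production.

Several ingredients come from earlier work. Testing with a backward solution is the starting point of the duality method of \cite{BDJ}. The use of entropy production against a singular force goes back to \cite{FHM}, and lemma \ref{apriori}(b) is a variant of the quantum de Bruijn identity \cite{KS}. Trace norm stability around one regular solution, and the decomposition of the Coulomb potential into Gaussians for commutator estimates, appear in \cite{LS}. Fidelity was used for mixed Hartree dynamics in \cite{LW}. Finally, the idea of combining a fixed-$\hbar$ bound with a semiclassical one is taken from \cite{GPP}.

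Section \ref{smodel} introduces the equations and the assumptions. In section \ref{sN} we construct the $N$-particle dynamics and derive a-priori estimates which are uniform in $N$ and $\hbar$. The limit for fixed $\hbar$ is treated in section \ref{sfixed} and the joint limit in section \ref{sjoint}. Section \ref{smain} combines the two. A commutator estimate for the Coulomb potential is proved in the appendix.

\section{The model equations}\label{smodel}

\begin{definition}
For operators, $\|\cdot\|_1$, $\|\cdot\|_2$, $\|\cdot\|_\infty$ are the trace norm, the Hilbert-Schmidt norm and the operator norm. For a vector of operators we take the Euclidean norm of the norms of its components. A \emph{state} is an operator $F\ge0$ with $\tr F=1$. Its position density is $P[F]$ and its entropy is $S(F)=-\tr F\log F$. The operators with Schwartz kernel form the space $\cS$. For a function $g$ of $z=(q,\xi)\in\R^6$ we put $P[g]=\int g\,d\xi$ and
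\[
\|g\|_*:=\big\|P[|g|]\big\|_{L^1}+\big\|P[|g|]\big\|_{L^\infty}.
\]
\end{definition}

Let $0<\hbar\le1$ and $p=-i\hbar\nabla$. Under the Wigner transform the phase space derivatives correspond to the derivations
\[
\nabla_\xi K:=-\frac i\hbar[x,K],\qquad \nabla_xK:=\frac i\hbar[p,K].
\]
Thus $\nabla_\xi$ multiplies the kernel $K(x,x')$ by $(x-x')/i\hbar$. In particular, it commutes with left and right multiplication by functions of position. The operator form of \eqref{Qw} is
\[
\cQ\rho=D_{pp}\Delta_\xi\rho+\eta\nabla_\xi\cdot(p\rho+\rho p)+D_{qq}\Delta_x\rho+2D_{pq}\nabla_x\cdot\nabla_\xi\rho .
\]
As in \cite{AS} we allow for an optional harmonic confinement and set
\[
\cL^0\rho:=-\frac i{2\hbar}\big[|p|^2+\omega^2|x|^2,\rho\big]+\cQ\rho .
\]
Throughout, $T>0$ and $M\ge1$ are fixed. Unless stated otherwise, $C$ denotes constants that depend \emph{only on $M$ and $T$}. We assume
\begin{equation}\tag{A1}\label{A1}
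\begin{split}
&0\le\omega,\eta,D_{pp}\le M,\qquad 0\le D_{qq}\le M\hbar^2,\\
&(D_{pp}-\sigma)D_{qq}-D_{pq}^2\ge\frac{\hbar^2\eta^2}4\quad\text{for some }0\le\sigma\le\min\{1,D_{pp}\}.
\end{split}
\end{equation}
This implies $|D_{pq}|\le M\hbar$. For $\sigma=0$ the second line is the usual Lindblad condition, see \cite{Li} and \cite[section 2]{AS}. Applying it to $\cQ-\sigma\Delta_\xi$ gives
\begin{equation}\label{lind}
\cQ\rho=\sigma\Delta_\xi\rho-\frac i\hbar[H',\rho]+\sum_l\Big(L_l\rho L_l^*-\frac12L_l^*L_l\rho-\frac12\rho L_l^*L_l\Big),
\end{equation}
where $H'$ is quadratic and the finitely many $L_l$ are linear in $(x,p)$. Formally inserting the identity for $\rho$, one finds $\sum_l[L_l,L_l^*]=6\eta$. We call $\sigma$ the \emph{decoherence strength}.

Let $W(x)=1/(4\pi|x|)$. For $1\le n\le N$ we consider $n$ particles with the coupling constant $1/N$:
\begin{equation}\label{Nbody}
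\partial_tF_n=\cL_nF_n:=\sum_{j=1}^n\cL^0_jF_n-\frac i\hbar[V_n,F_n],\qquad F_n(0)=\rho_0^{\otimes n},\qquad V_n:=\frac1N\sum_{i<j\le n}W(x_i-x_j).
\end{equation}
The physical system is $n=N$, and $F_{N:k}$ is the partial trace of $F_N$ over $N-k$ particles. All $F_n$ are invariant under permutations of the particles. We put $F_0:=1$. The expected limit is the \emph{Quantum Fokker-Planck-Poisson equation}
\begin{equation}\label{hartree}
\partial_t\rho=\cL^0\rho-\frac i\hbar\big[W*P[\rho],\rho\big],\qquad\rho(0)=\rho_0,
\end{equation}
whose Wigner transform for $\omega=0$ is \eqref{wpfp}. On the initial state we impose
\begin{align}
&\tr\big((|x|^2+|p|^2)\rho_0\big)+\int (W*P[\rho_0])\,P[\rho_0]\,dx\le M,\tag{A2}\label{A2}\\
&S(\rho_0)\ge3\log(1/\hbar)-M.\tag{A3}\label{A3}
\end{align}
By \cite[theorems 4.6 and 5.3]{AS} and a rescaling of $x$, $t$ and the mass, \eqref{A1} and \eqref{A2} imply that \eqref{hartree} has a unique global mild solution which is continuous in the energy space. Each $\rho(t)$ is a state, $\tr(|p|^2\rho(t))$ is locally bounded, and $W*P[\rho]\in C([0,\infty);L^\infty)$.

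To compare with classical mechanics we use the coherent states $|z\rangle(y)=(\pi\hbar)^{-3/4}e^{-|y-q|^2/2\hbar+i\xi\cdot y/\hbar}$ and the \emph{Toeplitz quantization}
\[
\Op(g):=\int_{\R^6}g(z)\,|z\rangle\langle z|\,dz .
\]
It maps probability densities to states. The Wigner function of $\Op(g)$ is the convolution of $g$ with the centered Gaussian of variance $\hbar/2$ in each coordinate, and $P[\Op(g)]$ is the corresponding convolution of $P[g]$. Moreover
\begin{equation}\label{op}
\nabla_\xi\Op(g)=\Op(\nabla_\xi g),\qquad\|\Op(\partial^\alpha g)\|_1\le C\hbar^{-|\alpha|/2}\|g\|_{L^1}\quad(|\alpha|\le2),
\end{equation}
with $C=1$ for $\alpha=0$. The estimate follows by moving the derivatives onto $|z\rangle\langle z|$.

\begin{example}\label{ex}
Let $f_0$ be a probability density with $\langle z\rangle^{13}f_0\in L^\infty$. Then $\rho_0=\Op(f_0)$ satisfies \eqref{A2} and \eqref{A3} uniformly in $\hbar$, because $P[\rho_0]$ is bounded and $\rho_0\le(2\pi\hbar)^3\|f_0\|_{L^\infty}$. Given $D_{pp}>0$ and $\eta\ge0$, the choice $D_{pq}=0$, $D_{qq}=\hbar^2\eta^2/(2D_{pp})$ satisfies \eqref{A1} with $\sigma=\min\{1,D_{pp}/2\}$ and $M$ independent of $\hbar$.
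\end{example}

The classical model is the \emph{Vlasov-Poisson-Fokker-Planck equation}. It is convenient to admit a defect $r$:
\begin{equation}\label{vpfp}
\partial_tf+\xi\cdot\nabla_qf-(\omega^2q+\nabla\phi_f)\cdot\nabla_\xi f=D_{pp}\Delta_\xi f+2\eta\diverg_\xi(\xi f)+r,\qquad\phi_f=W*P[f].
\end{equation}

\begin{definition}\label{reg}
A distributional solution $f\in C([0,T];L^1(\R^6))$ of \eqref{vpfp} is called \emph{regular} if each $f(t)$ is a probability density and
\[
\|f(t)\|_*\le M,\qquad\|\nabla_\xi f(t)\|_*\le Mt^{-1/2},\qquad\varrho:=\int_0^T\|r(t)\|_{L^1}dt\le M .
\]
\end{definition}

Let $r=0$, $D_{pp}>0$ and $\omega=0$. Bouchut \cite{Bo} proved that for $0\le f_0\in L^1\cap L^\infty$ with a finite velocity moment of some order larger than $6$, equation \eqref{vpfp} has a unique global mild solution $f\in C([0,\infty);L^1)$ with $\nabla\phi_f\in L^\infty((0,T)\times\R^3)$ for all $T$. This applies to the data of example \ref{ex}.

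\begin{lemma}\label{class}
Let $r=0$, $D_{pp}>0$, $\omega\ge0$, and let $f_0$ be as in example \ref{ex}. If the mild solution of \eqref{vpfp} exists on $[0,T]$ with bounded force $\nabla\phi_f$, then it is regular for $M$ large enough.
\end{lemma}

\begin{proof}
The semigroup $K(t)$ of \eqref{vpfp} without $\phi_f$ acts by a linear flow, followed by convolution with a Gaussian whose covariance is comparable to $\operatorname{diag}(t^3I,tI)$ for $t\le T$. The flow turns $\nabla_\xi$ into $O(1)\nabla_\xi+O(t)\nabla_q$. Hence $K(t)$ is bounded, and $\nabla_\xi K(t)$, $K(t)\nabla_\xi$ have norm $O(t^{-1/2})$, both on $L^1$ and on $\mathcal Y=\langle z\rangle^{-13}L^\infty$. Picard iteration for the linear equation
\[
g(t)=K(t)f_0+\int_0^tK(t-s)\,\nabla\phi_f(s)\cdot\nabla_\xi g(s)\,ds
\]
therefore yields a solution with $\|g(t)\|_{\mathcal Y}+t^{1/2}\|\nabla_\xi g(t)\|_{\mathcal Y}$ bounded on $(0,T]$. By the bound on $K(t)\nabla_\xi$ and Gronwall's lemma, this equation has only one bounded $L^1$-valued solution, so $g=f$. Since $\|\cdot\|_*\le C\|\cdot\|_{\mathcal Y}$, the claim follows.
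\end{proof}

\section{A-priori estimates and existence for the $N$-particle problem}\label{sN}

All computations will be done for the regularized potentials
\begin{equation}\label{Wk}
W_\kappa(x):=\frac1{2\pi^{3/2}}\int_0^{1/\kappa}e^{-\lambda^2|x|^2}d\lambda=\int e^{i\zeta\cdot x}\,d\pi_\kappa(\zeta),\qquad d\pi_\kappa:=\frac{e^{-\kappa^2|\zeta|^2/4}}{(2\pi)^3|\zeta|^2}\,d\zeta .
\end{equation}
Equivalently, $W_\kappa=W*(\pi\kappa^2)^{-3/2}e^{-|x|^2/\kappa^2}$. By Newton's theorem and scaling,
\begin{equation}\label{Wprop}
\begin{split}
&0\le W_\kappa\le W,\qquad W-W_\kappa\le C\kappa W^2,\qquad\Delta W_\kappa\le0,\qquad|\nabla W_\kappa|\le|\nabla W|,\\
&\|\nabla(W-W_\kappa)\|_{L^1}=C\kappa,\qquad\int|\zeta|^s\,d\pi_\kappa=C_s\,\kappa^{-1-s}\quad(s\ge0).
\end{split}
\end{equation}
We write $V_n^\kappa$, $\cL_n^\kappa$, $F_n^\kappa$ when $W$ is replaced by $W_\kappa$ in \eqref{Nbody}. By \cite[theorem 3.9 and corollary 3.10]{AS}, $\cL_n^\kappa$ generates a conservative quantum dynamical semigroup. In particular, this semigroup contracts the trace norm and its dual contracts the operator norm.

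Both semigroups preserve $\cS$, and their orbits are $C^1$ in $\cS$. Indeed, without $V_n^\kappa$ they act on Wigner functions by a linear flow and a (possibly degenerate) Gaussian convolution. They are thus $C_0$-semigroups on each space $\{w:z^\alpha\partial^\beta w\in L^2,\ |\alpha|+|\beta|\le m\}$, on which $[V_n^\kappa,\cdot]$ is a bounded perturbation.

\begin{remark}\label{approx}
Let $\Pi_R$ project onto the eigenvalues $\le R$ of $|x|^2+|p|^2$. The states $\Pi_R\rho_0\Pi_R/\tr(\Pi_R\rho_0)\in\cS$ converge to $\rho_0$ in the energy norm. By Hardy's inequality and lower semicontinuity of $S$, they satisfy \eqref{A2}, respectively \eqref{A3}, with $M+1$ for large $R$, if $\rho_0$ does so with $M$. For $\kappa>0$ we may therefore assume $\rho_0\in\cS$ when proving estimates that are stable under trace norm limits.
\end{remark}

The next lemma contains everything we need to know about the individual states $F_n^\kappa$. The quantity $J_n^2$ is, up to a factor, the \emph{Wigner-Yanase skew information} for the position of one particle.

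\begin{lemma}\label{apriori}
Assume \eqref{A1}, \eqref{A2}, and let $\kappa>0$, $1\le n\le N$.

\emph{\textbf{(a)}} $\tr\big((|x_1|^2+|p_1|^2)F_n^\kappa(t)\big)\le C$ for $0\le t\le T$.

\emph{\textbf{(b)}} If in addition \eqref{A3} holds, $\sigma>0$ and $\rho_0\in\cS$, then
\begin{equation}\label{fisher}
\int_0^TJ_n(t)^2\,dt\le\frac C\sigma,\qquad J_n(t):=\Big\|\nabla_{\xi_1}\sqrt{F_n^\kappa(t)}\Big\|_2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\rho_0\in\cS$ and $F=F_n^\kappa$.

\emph{Part (a):} For the Hamiltonian $H=\frac12\sum_j(|p_j|^2+\omega^2|x_j|^2)+V_n^\kappa$ we have
\[
\sum_j\cQ_j^*H=3n(D_{pp}+\omega^2D_{qq})-2\eta\sum_j|p_j|^2+D_{qq}\sum_j\Delta_{x_j}V_n^\kappa\le Cn .
\]
Hence $\tr(HF(t))\le Cn$. As $V_n^\kappa\ge0$, symmetry gives the bound for $|p_1|^2$. The bound for $|x_1|^2$ follows from $\frac d{dt}\tr(|x_1|^2F)\le\tr((|x_1|^2+|p_1|^2)F)+6D_{qq}$.

\emph{Part (b):} For $\gamma>0$ let $s_\gamma(\lambda)=-\int_0^\lambda\log(u+\gamma)\,du$ and $B=\log(1+F/\gamma)$. Since the trace is conserved,
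\[
\frac d{dt}\tr s_\gamma(F)=-\tr(B\,\cL_n^\kappa F).
\]
We insert \eqref{lind}. The commutator terms do not contribute, because $B$ commutes with $F$. The other terms are evaluated in an eigenbasis of $F$, with eigenvalues $\lambda_a$ of $F$ and $B_a$ of $B$. Eigenvectors with $\lambda_a>0$ are Schwartz functions, pairs with $\lambda_a=\lambda_b=0$ are omitted, and all sums converge absolutely by (a).

A Lindblad operator $L$ contributes $\sum_{a,b}|L_{ab}|^2\lambda_b(B_b-B_a)$. Put $\beta_a=\lambda_a-\gamma B_a\in[0,\lambda_a]$ and $\beta=F-\gamma B$. The inequality $u\log(u/v)\ge u-v$ shows $\lambda_b(B_b-B_a)\ge\beta_b-\beta_a$, so the contribution is at least $-[L,L^*]\tr\beta$. The sum over all Lindblad operators and all particles is thus at least $-6\eta n$. The term $\sigma\Delta_{\xi_j}$ contributes
\[
\frac\sigma{\hbar^2}\sum_{a,b}|(x_j)_{ab}|^2(\lambda_a-\lambda_b)(B_a-B_b).
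\]
We integrate in time and let $\gamma\downarrow0$. By monotone convergence $\tr s_\gamma(F)\to S(F)+1$. Fatou's lemma and the inequality $(u-v)(\log u-\log v)\ge4(\sqrt u-\sqrt v)^2$ give
\[
4\sigma n\int_0^TJ_n^2\,dt\le S(F(T))-nS(\rho_0)+6\eta nT .
\]
For $H_0=\frac12\sum_j(|x_j|^2+|p_j|^2)$ we have $\tr e^{-H_0}=(2\sinh(\hbar/2))^{-3n}\le\hbar^{-3n}$. The Gibbs variational principle and (a) yield $S(F(T))\le Cn+3n\log(1/\hbar)$. The logarithm cancels against \eqref{A3}.
\end{proof}

A \emph{finite energy solution} of \eqref{Nbody} is a trace norm continuous family of states, with $\tr((|x_j|^2+|p_j|^2)F_n(t))$ locally bounded for all $j$, which satisfies Duhamel's formula with respect to $\sum_j\cL_j^0$. This makes sense because $V_n\sqrt{F_n}$ is Hilbert-Schmidt, by Hardy's inequality. We shall also use the Powers-St{\o}rmer inequality \cite{PS},
\begin{equation}\label{PS}
\|\sqrt F-\sqrt G\|_2^2\le\|F-G\|_1,\qquad F,G\ge0 .
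\end{equation}

\begin{proposition}\label{exist}
Assume \eqref{A1} and \eqref{A2}. Then \eqref{Nbody} has a unique global finite energy solution $F_n$. As $\kappa\to0$, $F_n^\kappa\to F_n$ in trace norm, uniformly on $[0,T]$. Lemma \ref{apriori}(a) holds for $F_n$.
\end{proposition}

\begin{proof}
Here $N$ and $\hbar$ are fixed and we drop the index $n$. By lemma \ref{apriori}(a) the states $F^\kappa(t)$ stay in a compact set of trace class operators, and $V^\kappa\sqrt{F^\kappa}$ is bounded in Hilbert-Schmidt norm. Duhamel's formula gives equicontinuity in $t$. Hence a subsequence converges uniformly on $[0,T]$ to some $F$, which obeys the same energy bound. By \eqref{PS}, $\sqrt{F^\kappa}\to\sqrt F$ in Hilbert-Schmidt norm. Since $W_\kappa\to W$ in $L^2_{loc}$, also $V^\kappa\sqrt{F^\kappa}\rightharpoonup V\sqrt F$ weakly. Thus $\tr(\Phi V^\kappa F^\kappa)\to\tr(\Phi VF)$ for every bounded $\Phi$, and $F$ is a solution.

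Conversely, any finite energy solution $F$ solves the regularized equation with a source, so that
\[
\|F(t)-F^\kappa(t)\|_1\le\frac2\hbar\int_0^T\big\|(V-V^\kappa)\sqrt{F(s)}\big\|_2\,ds .
\]
This tends to zero by dominated convergence, which proves uniqueness and the convergence of the whole family.
\end{proof}

\section{The mean-field limit for fixed $\hbar$}\label{sfixed}

Both of our limit theorems rest on the following two observations. First, for states $F_n$ as above and any one-particle state $\trho$, a telescoping sum gives
\begin{equation}\label{tele}
\|F_{N:k}-\trho^{\otimes k}\|_1\le\|F_N-F_{N-k}\otimes\trho^{\otimes k}\|_1\le\sum_{n=N-k}^{N-1}\|F_{n+1}-F_n\otimes\trho\|_1 .
\end{equation}
Second, the terms of this sum will satisfy a recursion of the following type.

\begin{lemma}\label{gron}
Let $\alpha,\beta\ge0$, $0\le\gamma\in L^1(0,T)$ and $A_n=\alpha+\beta(N-n)/N$. Suppose that $e_{-1}=0$ and
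\[
0\le e_n(t)\le A_n+\int_0^t\gamma(s)e_{n-1}(s)\,ds,\qquad0\le n\le N-1 .
\]
Then $e_n(t)\le A_n\exp\big(2\int_0^t\gamma\big)$.
\end{lemma}

\begin{proof}
This follows by induction on $n$, since $A_{n-1}\le2A_n$.
\end{proof}

In this section $\sigma=0$ is allowed. We use the \emph{Bures distance} \cite{Uh}
\[
d(F,G)=\min\{\|X-Y\|_2:\ XX^*=F,\ YY^*=G\}.
\]
It is a metric which does not increase under completely positive, trace preserving maps. It satisfies
\begin{equation}\label{bures}
d(F,G)^2\le\|F-G\|_1\le2d(F,G),\qquad\big\|\sqrt{P[F]}-\sqrt{P[G]}\big\|_{L^2}\le d(F,G).
\end{equation}

\begin{theorem}\label{fixed}
Assume \eqref{A1} and \eqref{A2}. Then, for $1\le k\le N$,
\[
\sup_{0\le t\le T}\|F_{N:k}(t)-\rho(t)^{\otimes k}\|_1\le CkN^{-1/2}e^{C/\hbar^2}.
\]
\end{theorem}

\begin{proof}
Let $\nu(t)=P[\rho(t)]$. By Hardy's inequality,
\begin{equation}\label{Lam}
\Lambda^2:=\sup_{t\le T}\|W^2*\nu(t)\|_{L^\infty}\le\hbar^{-2}\sup_{t\le T}\tr(|p|^2\rho(t))<\infty .
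\end{equation}
Fix $\kappa>0$ and put $b_n=d(F_{n+1}^\kappa,F_n^\kappa\otimes\rho)$, $b_{-1}=0$. We denote the position of the last particle by $y$.

\Step1 The state $G=F_n^\kappa\otimes\rho$ is a mild solution of
\[
\partial_tG=\cL_{n+1}^\kappa G+\frac i\hbar[Z(t),G],\qquad Z(t):=\frac1N\sum_{j\le n}W_\kappa(x_j-y)-(W*\nu(t))(y),
\]
where $Z$ is bounded and norm continuous in $t$. For a time step $h$ define $G_0=G(0)$ and
\[
G_{l+1}=e^{h\cL_{n+1}^\kappa}\big(e^{ihZ(lh)/\hbar}G_le^{-ihZ(lh)/\hbar}\big).
\]
Along the exact solution the local error of this scheme is $o(h)$ in trace norm, uniformly on $[0,T]$. Each step is a contraction, so $\max_l\|G_l-G(lh)\|_1\to0$ as $h\to0$. In one step, the distance $d(F_{n+1}^\kappa(lh),G_l)$ increases by at most $\frac h\hbar\|Z(lh)\sqrt{G_l}\|_2$. In the limit we get
\begin{equation}\label{b1}
b_n(t)\le\frac1\hbar\int_0^t\big(\tr Z^2G\big)^{1/2}ds .
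\end{equation}

\Step2 Fix the time, let $\E$ be the expectation with respect to $P_n=P[F_n^\kappa]$, and let $\mathcal H=L^2(\nu\,dy)$. Then $\tr Z^2G=\E\|Z\|_{\mathcal H}^2$. The vectors $a(x)=W_\kappa(x-\cdot)-W_\kappa*\nu\in\mathcal H$ satisfy $\|a(x)\|_{\mathcal H}\le2\Lambda$ and $\int a\,\nu\,dx=0$. For $Y=\frac1N\sum_{j\le n}a(x_j)$ we obtain from \eqref{Wprop}
\[
\|Z-Y\|_{\mathcal H}\le\Lambda\frac{N-n}N+C\kappa\Lambda^2 .
\]
For $n\ge1$ let $Y'=Y-a(x_n)/N$ and $\psi=\langle a(x_n),Y'\rangle_{\mathcal H}$. By symmetry, $\E\|Y\|_{\mathcal H}^2\le|\E\psi|+4\Lambda^2/N$. The function $\psi$ has mean zero with respect to $P'=P_{n-1}\otimes\nu$. We write $P_n-P'=2\sqrt{P_n}\,e-e^2$, where $e=\sqrt{P_n}-\sqrt{P'}$ satisfies $\|e\|_{L^2}\le b_{n-1}$ by \eqref{bures}. This gives
\[
|\E\psi|\le4\Lambda b_{n-1}\big(\E\|Y'\|_{\mathcal H}^2\big)^{1/2}+4\Lambda^2b_{n-1}^2 .
\]
Since $\|Y-Y'\|_{\mathcal H}\le2\Lambda/N$, we conclude that $(\E\|Y\|_{\mathcal H}^2)^{1/2}\le C\Lambda(b_{n-1}+N^{-1/2})$. For $n=0$ this is trivial.

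\Step3 We insert these bounds in \eqref{b1} and apply lemma \ref{gron}:
\[
b_n(t)\le e^{C\Lambda/\hbar}\Big(N^{-1/2}+\kappa\Lambda+\frac{N-n}N\Big).
\]
Now use \eqref{tele} and let $\kappa\to0$. For $k\le\sqrt N$ we obtain the bound $CkN^{-1/2}e^{C\Lambda/\hbar}$, and for $k>\sqrt N$ this bound is trivial. In particular, $F_{N:1}(t)\to\rho(t)$ as $N\to\infty$. By proposition \ref{exist} and lower semicontinuity, $\tr(|p|^2\rho(t))\le C$. Hence $\Lambda\le C/\hbar$ in \eqref{Lam}, and the proof is complete.
\end{proof}

\section{The joint mean-field and classical limit}\label{sjoint}

We now compare \eqref{Nbody} with a regular solution of \eqref{vpfp}. The difficulty is to compensate the factor $1/\hbar$ in front of every commutator, using no regularity of $F_n$ other than \eqref{fisher}. This requires three lemmas. In all of them $F$ is a state of $n$ particles, $\Psi=\sqrt F$, and $y$ is the position of an additional particle. The first lemma deals with the singularity.

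\begin{lemma}\label{coul}
Let $J=\|\nabla_{\xi_j}\Psi\|_2<\infty$, let $f$ be a probability density on $\R^6$, and put $G=F\otimes\Op(f)$. Then, for $0<\kappa\le\eps\le\infty$ and with $W_\infty:=0$,
\[
\frac1\hbar\big\|[(W_\kappa-W_\eps)(x_j-y),G]\big\|_1\le C\min\{1,\eps\}^{1/2}\big(J\|f\|_*+\|\nabla_\xi f\|_*\big).
\]
\end{lemma}

\begin{proof}
See the appendix.
\end{proof}

The second lemma reduces a trace norm to a classical first moment. A second moment would not suffice for our purpose, since $\nabla W\notin L^2_{loc}$.

\begin{lemma}\label{first}
For every bounded real function $Y$ of the positions $X=(x_1,\dots,x_n)$,
\[
\|FY\|_1=\|YF\|_1\le\sqrt2\,\Big(\int|Y|\,P[F]\,dX+\|[Y,\Psi]\|_2\Big).
\]
\end{lemma}

\begin{proof}
Let $m=\int|Y|P[F]\,dX$, $\gamma>0$ and $h=(|Y|+\gamma)^{1/2}$. We factor $YF=(Y\Psi h^{-1})(h\Psi)$, where $\|h\Psi\|_2^2=m+\gamma$. Both marginals of $|\Psi(X,X')|^2$ equal $P[F]$, and
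\[
\frac{Y(X)^2}{|Y(X')|+\gamma}\le2|Y(X')|+\frac2\gamma|Y(X)-Y(X')|^2 .
\]
Hence $\|Y\Psi h^{-1}\|_2^2\le2m+2\gamma^{-1}\|[Y,\Psi]\|_2^2$. Now let $\gamma\downarrow\|[Y,\Psi]\|_2$.
\end{proof}

The third lemma solves an ordering problem. Decoherence will control $(\nabla_{\xi_j}\Phi)\sqrt G$ for an observable $\Phi$. The interaction, however, produces terms in which unitary factors stand on \emph{both} sides of $G$. We shall use the identity
\begin{equation}\label{expid}
\frac i\hbar[e^{i\zeta\cdot x},K]=-i\int_0^1e^{i\theta\zeta\cdot x}(\zeta\cdot\nabla_\xi K)\,e^{i(1-\theta)\zeta\cdot x}\,d\theta,
\end{equation}
which is immediate for the kernels.

\begin{lemma}\label{order}
Let $J=\|\nabla_{\xi_j}\Psi\|_2<\infty$, let $\trho$ be a one-particle state, $G=F\otimes\trho$ and $\Theta=\sqrt G$. Let $\Phi\in\cS$ be self-adjoint with $\|\Phi\|_\infty\le1$. For $\zeta\in\R^3$ and $\theta\in[0,1]$ put $A=e^{i\theta\zeta\cdot x_j}e^{-i\zeta\cdot y}$ and $B=e^{i(1-\theta)\zeta\cdot x_j}$. Then
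\[
\big|\tr\big((\nabla_{\xi_j}\Phi)AGB\big)\big|\le3\|(\nabla_{\xi_j}\Phi)\Theta\|_2+4\hbar|\zeta|J^2+2J\big(\hbar|\zeta|\,\|\nabla_\xi\trho\|_1\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Write $\nabla=\nabla_{\xi_j}$, $v=[A,\Theta]$ and $w=[\Theta,B]$. Then
\[
AGB=\Theta A\Theta B+vB\Theta+vw .
\]
The components of $\nabla\Phi$ are self-adjoint, $\|\Theta\|_2=1$ and $\|v\|_2\le2$. So the first two terms contribute at most $3\|(\nabla\Phi)\Theta\|_2$.

In the third term we move the derivative away from $\Phi$:
\[
\tr((\nabla\Phi)vw)=-\tr\big(\Phi((\nabla v)w+v\nabla w)\big).
\]
Since $\Theta=\Psi\otimes\sqrt{\trho}$, the operators $\nabla v=[A,\nabla\Theta]$ and $\nabla w=[\nabla\Theta,B]$ have Hilbert-Schmidt norm at most $2J$. The third term is therefore bounded by $2J(\|v\|_2+\|w\|_2)$. From the kernels we read off
\[
\|w\|_2\le\hbar|\zeta|J,\qquad\|v\|_2\le\hbar|\zeta|J+\big\|[b,\sqrt{\trho}\,]\big\|_2,\qquad b=e^{-i\zeta\cdot y}.
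\]
Finally, \eqref{PS} and \eqref{expid} give $\|[b,\sqrt{\trho}\,]\|_2^2\le\|b\trho b^*-\trho\|_1\le\hbar|\zeta|\,\|\nabla_\xi\trho\|_1$.
\end{proof}

We can now estimate the effect of adding one particle.

\begin{proposition}\label{cavity}
Assume \eqref{A1}--\eqref{A3} with $\sigma>0$ and $\rho_0\in\cS$. Let $f$ be a regular solution of \eqref{vpfp}, $\trho(t)=\Op(f(t))$ and $\mu=\|\rho_0-\trho(0)\|_1$. For $0<\kappa\le\eps\le1$ put $\delta_n=\|F_{n+1}^\kappa-F_n^\kappa\otimes\trho\|_1$ and $\delta_{-1}=0$. Then, for $0\le n\le N-1$ and $t\le T$,
\begin{equation}\label{rec}
\delta_n(t)\le\mu+\varrho+\frac C\sigma\Big(\eps^{1/2}+\frac{N^{-1/2}+\hbar^{1/2}}{\eps^3}\Big)+C\frac{N-n}N+C\int_0^t\frac{\delta_{n-1}(s)}{\sqrt s}\,ds .
\end{equation}
\end{proposition}

\begin{proof}
For $n=0$ the claim follows from $\delta_0\le2$. Let $n\ge1$ and abbreviate $F=F_n^\kappa$, $\Psi=\sqrt F$, $J=J_n$, $G=F\otimes\trho$, $\Theta=\sqrt G$ and $\cL=\cL_{n+1}^\kappa$. By symmetry, $\|\nabla_{\xi_j}\Psi\|_2=J$ for all $j\le n$.

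\Step1 \emph{The residual.} Let $\Gamma$ be the Gaussian of variance $\hbar/2$ on $\R^6$. For each coordinate $z_a$ we have $z_a(\Gamma*g)=\Gamma*(z_ag-\frac\hbar2\partial_ag)$. Applying this to the Wigner function $\Gamma*f$ of $\trho$, and using \eqref{vpfp}, we find
\begin{align*}
&\partial_t\trho-\cL^0\trho=\Op(\nabla\phi_f\cdot\nabla_\xi f)+\Op(r+r_0),\\
&r_0=-\Big(\frac\hbar2(1-\omega^2)+2D_{pq}\Big)\nabla_q\cdot\nabla_\xi f+\eta\hbar\Delta_\xi f-D_{qq}\Delta_qf .
\end{align*}
By \eqref{A1} and \eqref{op}, $\|\Op(r_0(s))\|_1\le C\hbar^{1/2}s^{-1/2}$. Hence, when tested with elements of $\cS$,
\[
R:=\partial_tG-\cL G=F\otimes\Op(\nabla\phi_f\cdot\nabla_\xi f+r+r_0)+\frac i{\hbar N}\sum_{j\le n}[W_\kappa(x_j-y),G].
\]
The force $\nabla\phi_f$ is bounded since $\|f\|_*\le M$. Lemma \ref{coul} with $\eps=\infty$ and \eqref{fisher} therefore give the rough bound
\begin{equation}\label{rough}
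\int_0^T\|R\|_1\,ds\le C\sigma^{-1/2}.
\end{equation}

Now let $a_j=e^{i\zeta\cdot x_j}$ and $b=e^{-i\zeta\cdot y}$, so that $[a_jb,G]=Fa_j\otimes[b,\trho]+b[a_j,G]$. By \eqref{Wk} we have $R=R_1+R_2+R_3$, where
\begin{align*}
R_1&=F\otimes\Op(r+r_0)+\frac i{\hbar N}\sum_{j\le n}[(W_\kappa-W_\eps)(x_j-y),G],\\
R_2&=F\otimes\Op(\nabla\phi_f\cdot\nabla_\xi f)+\frac i{\hbar N}\sum_{j\le n}\int Fa_j\otimes[b,\trho]\,d\pi_\eps(\zeta),\\
R_3&=\frac i{\hbar N}\sum_{j\le n}\int b\,[a_j,G]\,d\pi_\eps(\zeta).
\end{align*}
The term $R_2$ compares the force on the added particle with the mean field, and $R_3$ is its action on the other particles. By lemma \ref{coul},
\begin{equation}\label{R1}
\int_0^T\|R_1\|_1\,ds\le\varrho+C\hbar^{1/2}+C\eps^{1/2}\sigma^{-1/2}.
\end{equation}

\Step2 \emph{Duality.} Fix $t\le T$ and a self-adjoint $\Phi(t)\in\cS$ with $\|\Phi(t)\|_\infty\le1$. Let $\Phi(s)=e^{(t-s)\cL^*}\Phi(t)$. This is again a self-adjoint contraction in $\cS$. As $\tr(\Phi F_{n+1}^\kappa)$ is constant in $s$, and $\delta_n(0)=\mu$,
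\begin{equation}\label{dual}
\delta_n(t)\le\mu+\sup_{\Phi(t)}\Big|\int_0^t\tr(\Phi R)\,ds\Big| .
\end{equation}
By \eqref{lind},
\[
\cL^*(\Phi^2)-\Phi\,\cL^*\Phi-(\cL^*\Phi)\Phi=\sum_{j\le n+1}\Big(2\sigma|\nabla_{\xi_j}\Phi|^2+\sum_l[L_{l,j},\Phi]^*[L_{l,j},\Phi]\Big),
\]
where $L_{l,j}$ is $L_l$ acting on particle $j$. Consequently,
\[
\frac d{ds}\tr(\Phi^2G)\ge\tr(\Phi^2R)+2\sigma\sum_{j\le n}\|(\nabla_{\xi_j}\Phi)\Theta\|_2^2 .
\]
We integrate and use $0\le\tr(\Phi^2G)\le1$ together with \eqref{rough}. It follows that the time integral of the \emph{sum} over all particles is at most $C\sigma^{-3/2}$. By the Cauchy-Schwarz inequality,
\begin{equation}\label{infl}
\frac1N\sum_{j\le n}\int_0^t\|(\nabla_{\xi_j}\Phi)\Theta\|_2\,ds\le CN^{-1/2}\sigma^{-3/4}.
\end{equation}

\Step3 \emph{The force exerted by the added particle.} With $A$ and $B$ as in lemma \ref{order}, identity \eqref{expid} gives
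\[
\tr(\Phi R_3)=\frac iN\sum_{j\le n}\int\!\!\int_0^1\zeta\cdot\tr\big((\nabla_{\xi_j}\Phi)AGB\big)\,d\theta\,d\pi_\eps(\zeta).
\]
We apply lemma \ref{order} with $\|\nabla_\xi\trho(s)\|_1\le Cs^{-1/2}$. Then \eqref{infl}, \eqref{fisher} and the moments of $\pi_\eps$ from \eqref{Wprop} yield
\begin{equation}\label{R3}
\int_0^t|\tr(\Phi R_3)|\,ds\le C\big(\eps^{-2}N^{-1/2}\sigma^{-3/4}+\eps^{-3}\hbar\,\sigma^{-1}+\eps^{-5/2}\hbar^{1/2}\sigma^{-1/2}\big).
\end{equation}

\Step4 \emph{The force on the added particle.} Coherent states satisfy $\|(e^{i\zeta\cdot y}-e^{i\zeta\cdot q})|z\rangle\|_{L^2}\le\hbar^{1/2}|\zeta|$. Hence \eqref{expid} and \eqref{op} imply
\[
\Big\|\frac i\hbar[b,\trho]-\Op\big(ie^{-i\zeta\cdot q}\,\zeta\cdot\nabla_\xi f\big)\Big\|_1\le C\hbar^{1/2}|\zeta|^2s^{-1/2}.
\]
We integrate over $\zeta$ and use that $\nabla W_\eps$ is odd. Up to an error of trace norm at most $C\hbar^{1/2}\eps^{-3}s^{-1/2}$, the operator $R_2$ equals
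\[
\int\nabla_\xi f(z)\cdot F\Big(\nabla\phi_f(q)-\frac1N\sum_{j\le n}\nabla W_\eps(q-x_j)\Big)\otimes|z\rangle\langle z|\,dz .
\]
Let $\tilde\nu=P[\trho]$ and define
\[
a_q(x)=\nabla W_\eps(q-x)-(\nabla W_\eps*\tilde\nu)(q),\qquad Y_q=\frac1N\sum_{j\le n}a_q(x_j),\qquad m(q)=\int|\nabla_\xi f(q,\xi)|\,d\xi .
\]
Since $W_\eps*\tilde\nu=W_{\sqrt{\eps^2+\hbar}}*P[f]$, we get from \eqref{Wprop}
\[
\Big\|\nabla\phi_f-\frac nN\nabla W_\eps*\tilde\nu\Big\|_{L^\infty}\le C\Big(\eps+\hbar^{1/2}+\frac{N-n}N\Big).
\]
Therefore
\begin{equation}\label{R2a}
\|R_2\|_1\le\int m(q)\|FY_q\|_1\,dq+\frac C{\sqrt s}\Big(\eps+\frac{\hbar^{1/2}}{\eps^3}+\frac{N-n}N\Big).
\end{equation}
From now on $a_q$ and $Y_q$ stand for one of their three components. The function $a_q$ is bounded by $a_*=C\eps^{-2}$ and has Lipschitz constant $C\eps^{-3}$. Thus
\[
\|[Y_q,\Psi]\|_2\le C\min\{\eps^{-2},\eps^{-3}\hbar J\}\le C\eps^{-5/2}(\hbar J)^{1/2}.
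\]
With $\E$ denoting the expectation for $P_n=P[F]$, lemma \ref{first} gives
\begin{equation}\label{R2b}
\|FY_q\|_1\le\sqrt2\,\E|Y_q|+C\eps^{-5/2}(\hbar J)^{1/2}.
\end{equation}

\Step5 \emph{Closing the recursion.} Let $\gamma=a_*N^{-1/2}$ and $\chi(u)=\max\{-1,\min\{1,u/\gamma\}\}$, so that $|u|\le u\chi(u)+\gamma$. Put $Y_q'=Y_q-a_q(x_n)/N$, which does not depend on $x_n$. By the symmetry of $P_n$,
\[
\E|Y_q|\le\frac nN\,\E\big[a_q(x_n)\chi(Y_q)\big]+\gamma\le\big|\E\big[a_q(x_n)\chi(Y_q')\big]\big|+\frac{a_*^2}{N\gamma}+\gamma .
\]
Since $\int a_q\tilde\nu\,dx=0$, the function $a_q(x_n)\chi(Y_q')$ has mean zero with respect to $P_{n-1}\otimes\tilde\nu$, where $P_{n-1}=P[F_{n-1}^\kappa]$. Hence
\[
\E|Y_q|\le\int|a_q(x_n)|\,\big|P_n-P_{n-1}\otimes\tilde\nu\big|\,dX+C\eps^{-2}N^{-1/2}.
\]
We have $\|P_n-P_{n-1}\otimes\tilde\nu\|_{L^1}\le\delta_{n-1}$, and $|a_q(x)|\le C(1+|q-x|^{-2})$ \emph{uniformly in $\eps$}. This bound is locally integrable in $q$, so
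\[
\sup_x\int m(q)|a_q(x)|\,dq\le C\|\nabla_\xi f\|_*\le Cs^{-1/2}.
\]
Inserting these estimates in \eqref{R2a} and \eqref{R2b} we obtain
\begin{equation}\label{R2}
\|R_2\|_1\le\frac C{\sqrt s}\Big(\delta_{n-1}+\eps+\frac{N^{-1/2}}{\eps^2}+\frac{\hbar^{1/2}}{\eps^3}+\frac{(\hbar J)^{1/2}}{\eps^{5/2}}+\frac{N-n}N\Big).
\end{equation}
By H\"older's inequality and \eqref{fisher}, $\int_0^Ts^{-1/2}J^{1/2}ds\le C\sigma^{-1/4}$. As $\sigma,\eps,\hbar\le1$, the bounds \eqref{dual}, \eqref{R1}, \eqref{R3} and \eqref{R2} prove \eqref{rec}.
\end{proof}

This leads to the central estimate of the paper.

\begin{theorem}\label{joint}
Assume \eqref{A1}--\eqref{A3} with $\sigma>0$, and let $f$ be a regular solution of \eqref{vpfp} on $[0,T]$, with $\varrho$ as in definition \ref{reg}. Put $\mu=\|\rho_0-\Op(f(0))\|_1$. Then, for all $0<\hbar\le1$ and $1\le k\le N$, the Coulomb system \eqref{Nbody} satisfies
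\begin{equation}\label{jointest}
\sup_{0\le t\le T}\big\|F_{N:k}(t)-\Op(f(t))^{\otimes k}\big\|_1\le Ck\Big(\mu+\varrho+\frac{N^{-1/14}+\hbar^{1/14}}\sigma\Big).
\end{equation}
The constant $C$ depends only on $M$ and $T$.
\end{theorem}

\begin{proof}
Let first $\rho_0\in\cS$. Choose $\eps=\max\{N^{-1},\hbar\}^{1/7}$ and $\kappa\le\eps$. Proposition \ref{cavity} and lemma \ref{gron} give
\[
\delta_n(t)\le C\Big(\mu+\varrho+\frac{N^{-1/14}+\hbar^{1/14}}\sigma+\frac{N-n}N\Big).
\]
For $k\le\sqrt N$ this and \eqref{tele} prove \eqref{jointest} for $F_N^\kappa$. For $k>\sqrt N$ the estimate is trivial. By remark \ref{approx} it extends to general $\rho_0$, and by proposition \ref{exist} we may let $\kappa\to0$.
\end{proof}

Since $C$ does not depend on $\sigma$, the reservoir can be switched off in the limit. Recall that for $0\le f_0\in C_0^\infty(\R^6)$ the \emph{Vlasov-Poisson system}
\begin{equation}\label{VP}
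\partial_tf+\xi\cdot\nabla_qf-\nabla\phi_f\cdot\nabla_\xi f=0,\qquad f(0)=f_0,
\end{equation}
has a global smooth solution, whose support is compact on bounded time intervals \cite{Pf,LP}.

\begin{corollary}\label{vp}
Let $f_0\in C_0^\infty(\R^6)$ be a probability density, $\rho_0=\Op(f_0)$, and let $f$ solve \eqref{VP}. Consider \eqref{Nbody} with $\omega=0$ and pure position decoherence, $\cQ\rho=-\sigma\hbar^{-2}[x,[x,\rho]]$, $0<\sigma\le1$. Then
\[
\sup_{0\le t\le T}\big\|F_{N:k}(t)-\Op(f(t))^{\otimes k}\big\|_1\le C(f_0,T)\,k\Big(\sigma+\frac{N^{-1/14}+\hbar^{1/14}}\sigma\Big).
\]
In particular, the left hand side tends to zero along any sequence with $N\to\infty$, $\hbar\to0$ and $N^{-1/14}+\hbar^{1/14}\ll\sigma\ll1$.
\end{corollary}

\begin{proof}
The function $f$ is a regular solution of \eqref{vpfp} with $D_{pp}=\sigma$, $\eta=0$ and $r=-\sigma\Delta_\xi f$, for some $M$ independent of $\sigma$. Thus $\varrho\le C(f_0,T)\sigma$, and theorem \ref{joint} applies with $\mu=0$.
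\end{proof}

\section{Uniformity in the Planck constant}\label{smain}

Theorem \ref{fixed} is effective for $\hbar^2\gg1/\log N$, and theorem \ref{joint} whenever $\hbar$ is small. The two ranges overlap, and we arrive at our main result.

\begin{theorem}\label{main}
Fix $T$, $M$, $\sigma>0$, $D_{pp}$, $\eta$, $\omega$, and a probability density $f_0$ with $\langle z\rangle^{13}f_0\in L^\infty(\R^6)$. Suppose that $\omega=0$ or, more generally, that \eqref{vpfp} with $r=0$ and datum $f_0$ has a mild solution with bounded force on $[0,T]$. For each $\hbar\in(0,1]$ let $D_{qq}^\hbar$, $D_{pq}^\hbar$ and $\rho_0^\hbar$ satisfy \eqref{A1}--\eqref{A3}, and put $\mu(\hbar)=\|\rho_0^\hbar-\Op(f_0)\|_1$. Let $F_N^\hbar$ and $\rho^\hbar$ solve \eqref{Nbody} and \eqref{hartree}. Then the following holds, with constants $C$ that depend only on the fixed quantities.

\emph{\textbf{(a)}} For all $0<\hbar\le1$ and $1\le k\le N$,
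\[
\sup_{0\le t\le T}\|F_{N:k}^\hbar(t)-\rho^\hbar(t)^{\otimes k}\|_1\le Ck\min\Big\{N^{-1/2}e^{C/\hbar^2},\ \mu(\hbar)+\hbar^{1/14}+N^{-1/14}\Big\}.
\]

\emph{\textbf{(b)}} If $\mu(\hbar)\to0$ as $\hbar\to0$, then for every $k$
\[
\lim_{N\to\infty}\ \sup_{0<\hbar\le1}\ \sup_{0\le t\le T}\|F_{N:k}^\hbar(t)-\rho^\hbar(t)^{\otimes k}\|_1=0 .
\]

\emph{\textbf{(c)}} If $\mu(\hbar)\le M\hbar^{1/14}$, in particular if $\rho_0^\hbar=\Op(f_0)$, the double supremum in \emph{(b)} is at most $Ck(\log N)^{-1/28}$ for $N\ge2$.
\end{theorem}

\begin{proof}
\emph{Part (a):} The first bound is theorem \ref{fixed}. By Bouchut's theorem (for $\omega=0$) and lemma \ref{class}, the solution $f$ of \eqref{vpfp} is regular, after enlarging $M$. So \eqref{jointest} holds with $\varrho=0$. In this estimate we take $k=1$ and let $N\to\infty$ at fixed $\hbar$. Theorem \ref{fixed} then gives
\[
\sup_{0\le t\le T}\|\rho^\hbar(t)-\Op(f(t))\|_1\le C\big(\mu(\hbar)+\hbar^{1/14}\big).
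\]
The distance of the $k$-th tensor powers is at most $k$ times as large. Together with \eqref{jointest}, this proves the second bound.

\emph{Parts (b), (c):} Let $C$ be the constant of part (a). If $\hbar^2\log N\ge4C$, the first bound is at most $CkN^{-1/4}$. Otherwise $\hbar\le(4C/\log N)^{1/2}$, and we use the second bound.
\end{proof}

\begin{remark}
We have not tried to optimize the exponents, and we do not know whether the logarithmic rate in (c) can be replaced by a power of $N$. The assumption $\sigma>0$ is essential for our proof, as it gives both \eqref{fisher} and \eqref{infl}. The closed system is therefore reached only through the limit in corollary \ref{vp}. The repulsive sign of the interaction is used in lemma \ref{apriori}(a), and the attractive case is not covered.
\end{remark}

\section{Appendix: Proof of Lemma \ref{coul}}
\renewcommand{\theequation}{A.\arabic{equation}}

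Let $u=x_j-y$. For a bounded real function $a$ on $\R^3$ we put $\mathcal N(a)=\min\{\|a\|_{L^\infty},\|a\|_{L^2}\}$.

\Step1 We claim that for every trace class operator $K$ on $L^2(\R^{3n})$ and every $g$ with $\|g\|_*<\infty$,
\begin{equation}\label{sand}
\big\|a(u)\,(K\otimes\Op(g))\,b(u)\big\|_1\le\mathcal N(a)\,\mathcal N(b)\,\|K\|_1\|g\|_* .
\end{equation}
By the singular value decomposition it suffices to treat $K=|\alpha\rangle\langle\beta|$ with unit vectors $\alpha,\beta$. The left hand side is then at most
\[
\int|g(z)|\,\big\|a(u)(\alpha\otimes|z\rangle)\big\|_{L^2}\big\|b(u)(\beta\otimes|z\rangle)\big\|_{L^2}\,dz .
\]
The function $\tilde m=P[\Op(|g|)]$ is a mollification of $P[|g|]$, so $\|\tilde m\|_{L^1}+\|\tilde m\|_{L^\infty}\le\|g\|_*$. Hence
\[
\int|g(z)|\,\big\|a(u)(\alpha\otimes|z\rangle)\big\|_{L^2}^2dz=\iint|\alpha(X)|^2a(x_j-y)^2\,\tilde m(y)\,dy\,dX\le\mathcal N(a)^2\|g\|_* .
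\]
The same holds for $b$ and $\beta$, and \eqref{sand} follows from the Cauchy-Schwarz inequality.

\Step2 Since $\nabla_{\xi_j}F=(\nabla_{\xi_j}\Psi)\Psi+\Psi\nabla_{\xi_j}\Psi$, we have
\begin{equation}\label{uG}
G':=\frac1{i\hbar}[u,G]=\nabla_{\xi_j}F\otimes\Op(f)-F\otimes\Op(\nabla_\xi f),\qquad\|\nabla_{\xi_j}F\|_1\le2J .
\end{equation}
Let $E_s=e^{-s|u|^2}$. The elementary identity
\[
e^{-\lambda^2|u|^2}-e^{-\lambda^2|u'|^2}=-\lambda^2(u-u')\cdot(u+u')\int_0^1e^{-\theta\lambda^2|u|^2}e^{-(1-\theta)\lambda^2|u'|^2}d\theta,
\]
multiplied by the kernel of $G$, becomes
\[
\frac i\hbar[E_{\lambda^2},G]=\lambda^2\int_0^1\Big(uE_{\theta\lambda^2}\cdot G'\,E_{(1-\theta)\lambda^2}+E_{(1-\theta)\lambda^2}\,G'\cdot uE_{\theta\lambda^2}\Big)d\theta .
\]
In the second term we have replaced $\theta$ by $1-\theta$. By scaling,
\[
\mathcal N(|u|E_s)\le C\min\{s^{-1/2},s^{-5/4}\},\qquad\mathcal N(E_s)\le C\min\{1,s^{-3/4}\}.
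\]
Thus \eqref{sand} and \eqref{uG} give $\hbar^{-1}\|[E_{\lambda^2},G]\|_1\le CI(\lambda)\,(J\|f\|_*+\|\nabla_\xi f\|_*)$, where
\[
I(\lambda)=\lambda^2\int_0^1\min\big\{(\theta\lambda^2)^{-1/2},(\theta\lambda^2)^{-5/4}\big\}\,\min\big\{1,((1-\theta)\lambda^2)^{-3/4}\big\}\,d\theta .
\]

\Step3 For $\lambda\le1$ we have $I(\lambda)\le2\lambda$. For $\lambda\ge1$, the interval $\theta\le\frac12$ contributes at most
\[
C\lambda^{-3/2}\int_0^\infty\min\{s^{-1/2},s^{-5/4}\}\,ds\le C\lambda^{-3/2},
\]
and the interval $\theta\ge\frac12$ at most $C\lambda^{2-5/2-3/2}=C\lambda^{-2}$. Hence $I(\lambda)\le C(1+\lambda)^{-3/2}$. By \eqref{Wk},
\[
W_\kappa-W_\eps=\frac1{2\pi^{3/2}}\int_{1/\eps}^{1/\kappa}E_{\lambda^2}\,d\lambda,
\]
and $\int_{1/\eps}^\infty(1+\lambda)^{-3/2}d\lambda\le2\min\{1,\eps\}^{1/2}$. This proves the lemma. \qed

\end{document}
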